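\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assumptions}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PX}{\mathscr{P}}
\newcommand{\Fl}{\mathscr{C}}
\newcommand{\KL}{D_{KL}}
\newcommand{\Law}{\operatorname{Law}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dt}{\,\mathrm{d}t}

\title{A short proof of the mean-field limit for a class of stochastic
McKean-Vlasov control problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
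We give a short proof of the theorem of De Vecchi and Rigoni on the convergence of
controlled $N$-particle systems to McKean-Vlasov control problems of finite horizon
or Schr\"odinger type. The convergence of the values and that of the optimal laws
both come from one identity, obtained by completing a square in It\^o's formula.
The drift need only be continuous. When the limit problem has a unique optimal law,
we get convergence in total variation with no regularity of the optimal control.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the controlled McKean-Vlasov equation in $\R^n$
\begin{equation}\label{eq:SDE}
\d X_t=\big(A_t+b(X_t,\mu_t)\big)\dt+\sqrt2\,\d W_t,\qquad \mu_t=\Law(X_t),
\end{equation}
in which the control $A$ is chosen to minimize
\begin{equation}\label{eq:cost}
\mathcal C=\E\int_0^T\Big(\frac{|A_t|^2}{2}+\mathcal V(X_t,\mu_t)\Big)\dt
+\mathcal G(\mu_T).
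\end{equation}
In the \emph{finite horizon problem} only $\mu_0$ is prescribed. In the
\emph{Schr\"odinger problem} $\mu_T$ is prescribed too, and $\mathcal G=0$. The
corresponding system of $N$ particles is
\begin{equation}\label{eq:NSDE}
\d X^{N,i}_t=\big(A^{N,i}_t+b(X^{N,i}_t,\iota^N_t)\big)\dt+\sqrt2\,\d W^i_t,
\qquad \iota^N_t=\frac1N\sum_{j=1}^N\delta_{X^{N,j}_t},
\end{equation}
and its cost is
\begin{equation}\label{eq:Ncost}
\mathcal C^N=\E\bigg[\frac1N\sum_{i=1}^N\int_0^T\Big(\frac{|A^{N,i}_t|^2}{2}
+\mathcal V(X^{N,i}_t,\iota^N_t)\Big)\dt+\mathcal G(\iota^N_T)\bigg].
\end{equation}
The main theorem of De Vecchi and Rigoni \cite[Theorem 3.9]{DVR} says that both
minima are attained by closed-loop controls and that
$\min\mathcal C^N\to\min\mathcal C$. They go on to deduce the convergence of the
optimal laws in Wasserstein distance and in Kullback-Leibler divergence
\cite[Theorems 3.10 and 3.11]{DVR}. We reprove these three results under weaker
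hypotheses (Theorems \ref{thm:value}, \ref{thm:chaos} and \ref{thm:KL}). No result
of \cite{DVR} is used.

The proof in \cite{DVR} starts from a Benamou-Brenier form of the cost. It lifts the
optimal flows to measures on $H^1$ paths and passes to the limit by means of
de~Finetti's theorem, the behaviour of the Fisher information in large dimension,
and a duality between fractional Sobolev spaces. The limit law on path space is then
identified through a convergence theorem for stochastic integrals. Borasi, De Vecchi
and Ugolini \cite{BDVU} have since turned the last part into a general criterion for
entropy chaos. We know of no other proof in this generality.

The closest alternative is the compactness method of Budhiraja, Dupuis and Fischer
\cite{BDF}, Lacker \cite{Lacker}, and Djete, Possama\"{\i} and Tan \cite{DPT}. It
takes limits of joint empirical measures of paths and relaxed controls, and
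identifies them by a controlled martingale problem. Daudin \cite{Daudin} extends it
to state constraints. For Schr\"odinger problems, Hern\'andez and Tangpi
\cite{HT1,HT2} constrain the final law of each particle separately, which is a
different problem (Remark \ref{rmk:ends}). Their proof in \cite{HT2} combines the
compactness method with duality and Sobolev estimates for Schr\"odinger potentials.
Wang and Yan \cite{WY} prescribe the joint laws, as we do, and obtain quantitative
chaos for differentiable costs that satisfy suitable functional inequalities.

Our argument never takes a limit of controls, velocities or stochastic integrals.
For a test function $\varphi$, It\^o's formula gives
\begin{equation}\label{eq:idea}
\frac1{2N}\sum_{i=1}^N\int_0^T|A^{N,i}_t|^2\dt
=J_\varphi(\iota^N)
+\frac1{2N}\sum_{i=1}^N\int_0^T|A^{N,i}_t-\nabla\varphi(t,X^{N,i}_t)|^2\dt
-M^N_\varphi .
\end{equation}
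Here $M_\varphi^N$ is of order $N^{-1/2}$, and $J_\varphi$ is a continuous function
of the flow $\iota^N$ alone, whose supremum over $\varphi$ is the least control
energy needed to produce a given flow. If we discard the square, we get the lower
bound for the values. If we keep it, we learn that the optimal controls are close in
$L^2$ to a smooth feedback, and Girsanov's formula gives the convergence of the laws.
The upper bound comes from independent copies of an optimal process. Besides textbook
material we quote two results, both of which are needed in \cite{DVR} as well: the
superposition principle for a linear Fokker-Planck equation, and the formula for the
relative entropy of a diffusion. Neither involves a particle limit.

The ingredients have well-known sources. The functional $\sup_\varphi J_\varphi$ and
its representation by Riesz's theorem are due to Dawson and G\"artner \cite{DG}; see
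also Cattiaux and L\'eonard \cite{CL}. Handling finitely many test functions at a
time is a standard device in hydrodynamic limits \cite{KL}. Independent copies give
the upper bound in \cite{DVR} too. Since $\mathcal G$ may grow arbitrarily fast, we
stop the copies and confine them when they go astray, an idea used by Daudin
\cite{Daudin}. The passage from an entropy of order $o(N)$ to chaos is classical
\cite{Csiszar,BZ}. What we add is the use of \eqref{eq:idea} to obtain all three
theorems at once.

\section{Notation and preliminary results}

We fix $T>0$ and $p\in[1,2)$, and write $\Omega=C([0,T],\R^n)$ and
$m_q(\rho)=\int|x|^q\rho(\d x)$. The constants $C$, and those implied by $\lesssim$,
do not depend on $N$ unless we say so. The space $\PX_p(\R^n)$ carries the Wasserstein
distance $W_p$. Convergence in $W_p$ means weak convergence together with convergence
of the $p$-th moments \cite[Theorem 6.9]{Villani}. In particular the sets
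$\{m_2\le r\}$ are compact in $\PX_p(\R^n)$.

\subsection*{Flows of measures}

A \emph{flow} is an element of the Polish space $\Fl=C([0,T],\PX_p(\R^n))$. We denote
by $\|\cdot\|_\nu$ the norm of $L^2(\nu_t(\d x)\dt)$. For a flow $\nu$ and a path
$\omega$ we put
\[
S(\nu)=\sup_t m_2(\nu_t)+\sup_{s\ne t}\frac{W_p^2(\nu_s,\nu_t)}{|t-s|^{1/2}},
\qquad
\|\omega\|_*=\|\omega\|_\infty+\sup_{s\neq t}\frac{|\omega_t-\omega_s|}{|t-s|^{1/4}}.
\]
The sets $\{S\le r\}$ are compact in $\Fl$ by the Ascoli-Arzel\`a theorem. If $\nu$
is the flow of marginals of a law $\QQ$ on $\Omega$, then
\begin{equation}\label{eq:S}
S(\nu)\le\int\|\omega\|_*^2\,\QQ(\d\omega).
\end{equation}
We call $F\colon\Fl\to\R$ \emph{tame} if it is continuous and $|F|\lesssim1+S^{p/2}$.

\begin{lemma}\label{lem:flows}
\begin{itemize}
\item[i)] If $f$ is continuous on $[0,T]\times\R^n\times\PX_p(\R^n)$ and
$|f(t,x,\rho)|\lesssim1+|x|^p+m_p(\rho)$, then
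$\nu\mapsto\int_0^T\!\int f(t,x,\nu_t)\,\nu_t(\d x)\dt$ is tame.
\item[ii)] Random flows $\nu^N$ with $\sup_N\E S(\nu^N)<\infty$ are tight. If moreover
$\nu^N\to\nu$ in law, and $F$ is continuous with $F\ge-C(1+S^{p/2})$, then
$\liminf_N\E F(\nu^N)\ge\E F(\nu)>-\infty$. In particular
$\E F(\nu^N)\to\E F(\nu)$ for tame $F$.
\end{itemize}
\end{lemma}
\begin{proof}
i) Let $\nu^j\to\nu$ in $\Fl$. For fixed $t$, choose $Z_j\sim\nu^j_t$ and $Z\sim\nu_t$
with $Z_j\to Z$ in $L^p$. The variables $f(t,Z_j,\nu^j_t)$ are uniformly integrable
and converge in probability to $f(t,Z,\nu_t)$, so their means converge. Dominated
convergence in $t$ gives continuity. The bound follows from $m_p\le m_2^{p/2}$.

ii) Tightness follows from Markov's inequality. The negative parts of $F(\nu^N)$ are
bounded in $L^{2/p}$, hence uniformly integrable. Fatou's lemma applies to the
positive parts.
\end{proof}

\subsection*{Superposition principle and Kullback-Leibler divergence}

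These are the two results we quote. They hold in any dimension $d$.

\begin{thm}[{\cite[Theorem 2.5]{Trevisan}}]\label{thm:SP}
Let $(\nu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures on
$\R^d$, and let $\beta\in L^1(\nu_t(\d x)\dt)$ be a Borel vector field. If
$\partial_t\nu=\Delta\nu-\operatorname{div}(\beta\nu)$ in the sense of distributions,
then $\d X_t=\beta(t,X_t)\dt+\sqrt2\,\d W_t$ has a weak solution with
$\Law(X_t)=\nu_t$ for all $t$.
\end{thm}

We write $\KL(\PP|\QQ)=\int\log\frac{\d\PP}{\d\QQ}\,\d\PP$ if $\PP\ll\QQ$, and
$\KL(\PP|\QQ)=\infty$ otherwise. Fix an initial law in $\PX_2(\R^d)$, and let $\QQ_0$
be the law of $X_0+\sqrt2\,W$ started from it.

\begin{thm}[\cite{Follmer}; see also \cite{Leonard,Lehec}]\label{thm:Follmer}
Let $\PP$ be a law on $C([0,T],\R^d)$ with the same initial law as $\QQ_0$. Then
$\KL(\PP|\QQ_0)<\infty$ if and only if the canonical process satisfies
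$\d X_t=\beta_t\dt+\sqrt2\,\d W_t$ under $\PP$, where, for the canonical filtration,
$W$ is a Brownian motion and $\beta$ is progressive with
$\E_\PP\int_0^T|\beta_t|^2\dt<\infty$. In this case
$\KL(\PP|\QQ_0)=\frac14\E_\PP\int_0^T|\beta_t|^2\dt$.
\end{thm}

For a continuous vector field $\psi(t,x)$ of at most linear growth, set
\[
\d\QQ_\psi=\exp\Big(\frac12\int_0^T\psi(t,X_t)\cdot\d X_t
-\frac14\int_0^T|\psi(t,X_t)|^2\dt\Big)\d\QQ_0 .
\]
This is a probability measure by Bene\v{s}'s criterion \cite[Corollary 3.5.16]{KS},
applied conditionally on $X_0$. If $\PP$ is as in Theorem \ref{thm:Follmer}, with
drift $\beta$, the exponent is $\PP$-integrable. Subtracting its mean from
$\KL(\PP|\QQ_0)$ gives
\begin{equation}\label{eq:Girsanov}
\KL(\PP|\QQ_\psi)=\frac14\,\E_\PP\int_0^T|\beta_t-\psi(t,X_t)|^2\dt .
\end{equation}

We also recall Pinsker's inequality $\d_{TV}^2\le\frac12\KL$. Finally, relative
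entropy with respect to a product measure is superadditive \cite{Csiszar}. So if
$\PP^{(N)}$ is a symmetric law on $\Omega^N$, with marginal $\PP^{(N|k)}$ on the
first $k$ factors, then
\begin{equation}\label{eq:super}
\lfloor N/k\rfloor\,\KL(\PP^{(N|k)}|\QQ^{\otimes k})\le\KL(\PP^{(N)}|\QQ^{\otimes N}).
\end{equation}

\section{Setting of the problem}

\subsection{The mean-field problem}

The following hypotheses are in force throughout. They remain true if $p$ is
increased within $[1,2)$.

\begin{assumptions}\label{hyp}
The maps $b\colon\R^n\times\PX_p(\R^n)\to\R^n$,
$\mathcal V\colon\R^n\times\PX_p(\R^n)\to\R$ and $\mathcal G\colon\PX_p(\R^n)\to\R$
are continuous, and
\[
|b(x,\rho)|^2+|\mathcal V(x,\rho)|\lesssim1+|x|^p+m_p(\rho),\qquad
\mathcal G(\rho)\ge-C(1+m_p(\rho)).
\]
The initial law $\mu_0$ is in $\PX_2(\R^n)$. In the Schr\"odinger problem
$\mathcal G=0$, and $\mu_T\in\PX_2(\R^n)$ has a density $\rho_T$ with
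$\int\rho_T\log\rho_T<\infty$.
\end{assumptions}

We treat the two problems together. Let $\Lambda\subset\Fl$ be the closed set of
flows that start at $\mu_0$ and, in the Schr\"odinger problem, end at $\mu_T$. The
part of the cost that does not involve the control is
\[
\mathcal U(\nu)=\int_0^T\!\!\int\mathcal V(x,\nu_t)\,\nu_t(\d x)\dt+\mathcal G(\nu_T).
\]
By Lemma \ref{lem:flows}, $\mathcal U$ is continuous and
$\mathcal U\ge-C(1+S^{p/2})$.

\begin{dfn}\label{def:pair}
An \emph{admissible pair} $(X,A)$ is a solution of \eqref{eq:SDE}, on some filtered
probability space, with the prescribed end laws, with $A$ progressive, and with
$\E\int_0^T|A_t|^2\dt+\sup_t\E|X_t|^2<\infty$. It is \emph{Markovian} if
$A_t=A(t,X_t)$ for a Borel function $A$. We denote by $\Theta$ the infimum of
\eqref{eq:cost} over admissible pairs.
\end{dfn}

Any process $\d X_t=\beta_t\dt+\sqrt2\,\d W_t$ with the prescribed end laws and
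$\E\int_0^T|\beta_t|^2\dt<\infty$ gives an admissible pair, with
$A_t=\beta_t-b(X_t,\mu_t)$. Such processes exist. In the finite horizon problem take
$\beta=0$. In the Schr\"odinger problem let $g$ be the density of $\sqrt2\,W_T$ and
set $\d\PP=\rho_T(X_T)\,g(X_T-X_0)^{-1}\d\QQ_0$. Under $\PP$ the pair $(X_0,X_T)$ has
law $\mu_0\otimes\mu_T$. Hence $\KL(\PP|\QQ_0)<\infty$, and Theorem
\ref{thm:Follmer} provides $\beta$.

\subsection{The $N$-particle problem}

Admissible and Markovian pairs $(X^N,A^N)$ are defined in the same way, regarding
\eqref{eq:NSDE} as an equation in $\R^{nN}$. As in \cite[Proposition 4.3]{DVR}, the
initial law is $\mu_0^{\otimes N}$ and, in the Schr\"odinger problem, the final law
is $\mu_T^{\otimes N}$. The cost \eqref{eq:Ncost} reads
\[
\mathcal C^N=\E\big[e_N+\mathcal U(\iota^N)\big],\qquad
e_N=\frac1{2N}\sum_{i=1}^N\int_0^T|A^{N,i}_t|^2\dt,
\]
and we denote its infimum by $\Theta^N$.

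\subsection{Statement of the results}

Each result holds for both the finite horizon and the Schr\"odinger problem.

\begin{thm}\label{thm:value}
Under Assumptions \ref{hyp}, the values $\Theta$ and $\Theta^N$ are finite and are
attained by Markovian pairs. Moreover $\lim_{N\to\infty}\Theta^N=\Theta$.
\end{thm}

Let $\PP^{(N)}_{\min}$ be the law of $X^N$ for an optimal Markovian pair. To speak of
the limit of these laws we need uniqueness in the mean-field problem.

\begin{assumptions}\label{hyp:unique}
In all optimal Markovian pairs of the mean-field problem, $X$ has the same law
$\PP_{\min}$. We denote by $A^\infty(t,x)$ the control of one such pair.
\end{assumptions}

\begin{thm}\label{thm:chaos}
Under Assumptions \ref{hyp} and \ref{hyp:unique}, for all $k\ge1$ and $q\in[1,2)$,
\[
\d_{TV}\big(\PP^{(N|k)}_{\min},\PP_{\min}^{\otimes k}\big)\to0
\qquad\text{and}\qquad
W_q\big(\PP^{(N|k)}_{\min},\PP_{\min}^{\otimes k}\big)\to0 .
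\]
The marginals of these laws at time $t$ converge in $W_q$, uniformly in $t\in[0,T]$.
\end{thm}

\begin{thm}\label{thm:KL}
Suppose in addition that $A^\infty$ is continuous and that
$|A^\infty(t,x)|^2\lesssim1+|x|^{q}$ for some $q\in[1,2)$. Then
$\frac1N\KL(\PP^{(N)}_{\min}|\PP_{\min}^{\otimes N})\to0$, and
$\KL(\PP^{(N|k)}_{\min}|\PP_{\min}^{\otimes k})\to0$ for every $k$.
\end{thm}

\begin{rmk}
In \cite{DVR} it is further assumed that $b$ is H\"older continuous with a continuous
divergence of controlled growth, that $\mu_0$ has finite entropy, and, for the
convergence in entropy and in total variation, that $A^\infty$ is $C^1$.

The competitors there are closed-loop pairs whose marginals have finite Fisher
information, a condition to be read for almost every $t$. When $\mu_0$ has finite
entropy, all Markovian pairs satisfy it \cite[Theorem 7.4.1]{BKRS}. That class
therefore lies between our Markovian pairs and our admissible pairs, and Theorem
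\ref{thm:value} holds for any class in between. Two further points of the formulation
are discussed in Section \ref{sec:remarks}.
\end{rmk}

\section{Dual formulation of the problem}\label{sec:dual}

For $\varphi\in C_c^\infty([0,T]\times\R^n)$, not necessarily zero at $t=0$ or $t=T$,
and for $\nu\in\Fl$, define
\begin{gather*}
L_\varphi(\nu)=\int\varphi(T,\cdot)\,\d\nu_T-\int\varphi(0,\cdot)\,\d\nu_0
-\int_0^T\!\!\int\big(\partial_t\varphi+\Delta\varphi
+b(\cdot,\nu_t)\cdot\nabla\varphi\big)\,\d\nu_t\dt,\\
J_\varphi(\nu)=L_\varphi(\nu)-\tfrac12\|\nabla\varphi\|_\nu^2,\qquad
J=\sup_\varphi J_\varphi,\qquad \mathcal E=J+\mathcal U .
\end{gather*}
Each $J_\varphi$ is tame by Lemma \ref{lem:flows}, so $\mathcal E$ is lower
semicontinuous.

\begin{lemma}\label{lem:square}
Every admissible pair $(X,A)$, with flow $\mu$, satisfies
\begin{equation}\label{eq:square}
\frac12\E\int_0^T|A_t-\nabla\varphi(t,X_t)|^2\dt
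=\frac12\E\int_0^T|A_t|^2\dt-J_\varphi(\mu).
\end{equation}
Every admissible pair $(X^N,A^N)$ satisfies, almost surely,
\begin{equation}\label{eq:Nsquare}
\frac1{2N}\sum_{i=1}^N\int_0^T|A^{N,i}_t-\nabla\varphi(t,X^{N,i}_t)|^2\dt
=e_N-J_\varphi(\iota^N)+M^N_\varphi,
\end{equation}
where $\E M^N_\varphi=0$ and $\E|M^N_\varphi|^2\le2T\|\nabla\varphi\|_\infty^2/N$.
\end{lemma}
\begin{proof}
Apply It\^o's formula to $\varphi(t,X^{N,i}_t)$ and average over $i$. This gives
\[
L_\varphi(\iota^N)=\frac1N\sum_{i}\int_0^TA^{N,i}_t\cdot\nabla\varphi(t,X^{N,i}_t)\dt
+M^N_\varphi,\qquad
M^N_\varphi=\frac{\sqrt2}N\sum_{i}\int_0^T\nabla\varphi(t,X^{N,i}_t)\cdot\d W^i_t .
\]
Expanding the square yields \eqref{eq:Nsquare}, and It\^o's isometry bounds
$M^N_\varphi$. In the same way
$L_\varphi(\mu)=\E\int_0^TA_t\cdot\nabla\varphi(t,X_t)\dt$, which yields
\eqref{eq:square}.
\end{proof}

\begin{prop}\label{prop:dual}
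An admissible pair with flow $\mu$ has cost at least $\mathcal E(\mu)$. Conversely,
every $\nu\in\Lambda$ with $J(\nu)<\infty$ is the flow of a Markovian pair with cost
$\mathcal E(\nu)$. In particular $\Theta=\inf_\Lambda\mathcal E$.
\end{prop}
\begin{proof}
The first claim holds because the left side of \eqref{eq:square} is nonnegative.

For the second, the inequalities $J_{\lambda\varphi}(\nu)\le J(\nu)$, $\lambda\in\R$,
give $|L_\varphi(\nu)|\le\sqrt{2J(\nu)}\,\|\nabla\varphi\|_\nu$. By Riesz's theorem
there is a Borel vector field $A$ with $\frac12\|A\|_\nu^2\le J(\nu)$ and
\[
L_\varphi(\nu)=\int_0^T\!\!\int A\cdot\nabla\varphi\,\d\nu_t\dt
\qquad\text{for all }\varphi .
\]
This says that $\nu$ solves the Fokker-Planck equation with drift
$\beta(t,x)=A(t,x)+b(x,\nu_t)$, and $\|\beta\|_\nu<\infty$. Theorem \ref{thm:SP}
gives a Markovian pair with flow $\nu$ and cost
$\frac12\|A\|^2_\nu+\mathcal U(\nu)\le\mathcal E(\nu)$. Equality follows from the
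first claim.
\end{proof}

\section{Existence of optimal controls}

\begin{lemma}\label{lem:apriori}
The costs $\mathcal C$ and $\mathcal C^N$ are bounded below, and admissible pairs
satisfy
\[
S(\mu)\le\E\|X\|_*^2\lesssim1+\mathcal C^+,\qquad
\E S(\iota^N)\le\frac1N\sum_{i=1}^N\E\|X^{N,i}\|_*^2\lesssim1+(\mathcal C^N)^+ .
\]
\end{lemma}
\begin{proof}
The bounds on $S$ are \eqref{eq:S}. Let $\sigma=\frac1N\sum_i\E\|X^{N,i}\|_*^2$. We
have $\E\|W\|_*^2<\infty$, and
$\|\int_0^\cdot\beta_t\dt\|_*^2\lesssim\int_0^T|\beta_t|^2\dt$ by the Cauchy-Schwarz
inequality. So $\sigma$ is finite for an admissible pair. The growth conditions and
Jensen's inequality then give
\[
\sigma\lesssim1+\E e_N+\sigma^{p/2},\qquad
0\le\E e_N\le\mathcal C^N+C(1+\sigma^{p/2}).
\]
Since $p<2$, it follows that $\sigma\lesssim1+(\mathcal C^N)^+$. If
$\mathcal C^N\le0$, then $\sigma\lesssim 1$ and so $\mathcal C^N\ge-C$. The
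mean-field case is identical, with a single particle and $\mu$ in place of $\iota^N$.
\end{proof}

\begin{prop}\label{prop:exist}
The infima $\Theta$ and $\Theta^N$ are attained by Markovian pairs.
\end{prop}
\begin{proof}
Admissible pairs exist and have finite cost, so $\Theta$ is finite. By Lemma
\ref{lem:apriori}, the flows of a minimizing sequence lie in a compact set
$\Lambda\cap\{S\le r\}$. By Proposition \ref{prop:dual} and lower semicontinuity, a
limit point $\nu$ satisfies $\mathcal E(\nu)\le\Theta$. The same proposition turns
$\nu$ into an optimal Markovian pair.

Provided the value is not $+\infty$, this argument uses only that $\mathcal U$ is
lower semicontinuous, with values in $(-\infty,\infty]$, and that
$\mathcal U\ge-C(1+S^{p/2})$. Now fix $N$. The construction in Proposition
\ref{prop:upper} below shows that $\Theta^N<\infty$. Write
$\iota_x=\frac1N\sum_i\delta_{x^i}$ for $x\in\R^{nN}$. Then $N\mathcal C^N$ is a cost
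of the same form in $\R^{nN}$, with the drift $b^N(x)=(b(x^i,\iota_x))_{i\le N}$ and
with $\mathcal U$ replaced by
\[
\nu\mapsto\int_0^T\!\!\int\sum_{i}\mathcal V(x^i,\iota_x)\,\nu_t(\d x)\dt
+N\int\mathcal G(\iota_x)\,\nu_T(\d x).
\]
Both integrands are continuous and bounded below by $-C_N(1+|x|^p)$. So this
functional has the two required properties, and the argument applies.
\end{proof}

\section{Convergence of the $N$-particle problem}

\subsection{The upper bound}

Independent copies of an optimal process are nearly optimal for $N$ particles, with
one caveat. As $\mathcal G$ has no upper bound, $\E\mathcal G(\iota^N_T)$ may be
infinite. We deal with this by means of the Brownian taboo process \cite{Knight}.

\begin{lemma}\label{lem:taboo}
The solution of $\d Y_t=-2\tan(Y_t)\dt+\sqrt2\,\d B_t$, $Y_0=0$, stays in
$(-\frac\pi2,\frac\pi2)$ on $[0,T]$, and $\E\int_0^T\tan^2(Y_t)\dt\le T$.
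\end{lemma}
\begin{proof}
The function $h=-\log\cos\ge0$ satisfies $h''-2h'\tan=1-\tan^2$. Let $\theta$ be the
minimum of $T$ and the exit time from $(-a,a)$. By It\^o's formula,
$\E h(Y_\theta)+\E\int_0^\theta\tan^2(Y_t)\dt\le T$. Both claims follow as
$a\uparrow\frac\pi2$, since $h(a)\to\infty$.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\Theta^N<\infty$ for every $N$, and $\limsup_N\Theta^N\le\Theta$.
\end{prop}
\begin{proof}
Let $(X^i,A^i,W^i)_{i\ge1}$ be independent copies of an optimal mean-field pair and
its Brownian motion. Let $\mu$ be their common flow and
$\beta^i_t=A^i_t+b(X^i_t,\mu_t)$. The processes $X^1,\dots,X^N$ are admissible for
the $N$-particle problem, with the controls
$A^{N,i}_t=\beta^i_t-b(X^i_t,\iota^N_t)$. Call $Z_N=e_N+\mathcal U(\iota^N)$ their
random cost.

By the law of large numbers in $\PX_p(\Omega)$, $\iota^N\to\mu$ in $\Fl$ almost
surely. Lemma \ref{lem:flows} i) gives
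\[
\frac1N\sum_{i}\int_0^T|A^{N,i}_t-A^i_t|^2\dt
=\int_0^T\!\!\int|b(x,\mu_t)-b(x,\iota^N_t)|^2\,\iota^N_t(\d x)\dt\to0 .
\]
By the law of large numbers for $\int_0^T|A^i_t|^2\dt$, we get $Z_N\to\Theta$ almost
surely. Moreover
\begin{equation}\label{eq:UI}
|Z_N-\mathcal G(\iota^N_T)|\lesssim1+\frac1N\sum_{i}
\Big(\|X^i\|_\infty^2+\int_0^T|\beta^i_t|^2\dt\Big).
\end{equation}
Averages of copies of one integrable variable are uniformly integrable. So
$\E Z_N\to\Theta$ when $\mathcal G=0$, which settles the Schr\"odinger problem.

For the finite horizon problem, fix $r>\E\|X^1\|_\infty^2$ and let
$\tau=T\wedge\inf\{t:m_2(\iota^N_t)\ge r\}$. Almost surely $\tau=T$ for all large
$N$. Extend $W^i$ beyond $T$, and let the $n$ coordinates of $Y^i$ solve the equation
of Lemma \ref{lem:taboo}, driven by $W^i_{\tau+\cdot}-W^i_\tau$. Put
\[
\tilde X^i_t=X^i_{t\wedge\tau}-\frac tT\,X^i_0\,\mathbf 1_{\{\tau=0\}}
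+Y^i_{(t-\tau)^+},\qquad i\le N .
\]
This process starts at $X^i_0$ and is driven by $W^i$. Its drift $\tilde\beta^i$
equals $\beta^i$ before $\tau$, and
\[
\|\tilde X^i\|_\infty^2+\int_0^T|\tilde\beta^i_t|^2\dt\lesssim
1+\|X^i\|_\infty^2+\int_0^T\big(|\beta^i_t|^2+|\tan Y^i_t|^2\big)\dt .
\]
So the new system is admissible, and the right side of \eqref{eq:UI} for it is still
uniformly integrable. Its empirical measure at time $T$ always lies in the compact
set $\{m_2\le2r+n\pi^2/2\}$, on which $\mathcal G$ is bounded. Hence its random costs
$\tilde Z_N$ are uniformly integrable. Since $\tilde Z_N=Z_N$ when $\tau=T$, we
conclude that $\Theta^N\le\E\tilde Z_N\to\Theta$.
\end{proof}

\subsection{Convergence of the flows and of the values}

From now on $(X^N,A^N)$ is an optimal Markovian pair and $\iota^N$ is its empirical
flow. By Lemma \ref{lem:apriori} and Proposition \ref{prop:upper} we have
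$\sup_N\E S(\iota^N)<\infty$, so Lemma \ref{lem:flows} ii) applies to these flows.

\begin{prop}\label{prop:lower}
If $\iota^N\to\nu$ in law along a subsequence, then $\Theta^N\to\Theta$ along it, and
$\nu$ almost surely minimizes $\mathcal E$ on $\Lambda$.
\end{prop}
\begin{proof}
The prescribed end laws are products, so $\nu\in\Lambda$ almost surely by the law of
large numbers. Hence $\mathcal E(\nu)\ge\Theta$ almost surely.

Since $\Fl$ is a separable metric space and the $J_\varphi$ are continuous,
Lindel\"of's theorem gives a sequence $\varphi_1=0,\varphi_2,\dots$ with
$J=\sup_jJ_{\varphi_j}$. By \eqref{eq:Nsquare},
\[
\E\Big[\max_{j\le m}J_{\varphi_j}(\iota^N)+\mathcal U(\iota^N)\Big]
\le\Theta^N+\sum_{j\le m}\E|M^N_{\varphi_j}| .
\]
Let $N\to\infty$ using Lemma \ref{lem:flows} ii), and then $m\to\infty$ by monotone
convergence. With Proposition \ref{prop:upper} we obtain
\[
\Theta\le\E\,\mathcal E(\nu)\le\liminf_N\Theta^N\le\limsup_N\Theta^N\le\Theta .
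\]
Equality holds throughout, which proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
Finiteness and existence are in Lemma \ref{lem:apriori} and Propositions
\ref{prop:exist} and \ref{prop:upper}. By tightness, every subsequence has a further
subsequence to which Proposition \ref{prop:lower} applies. Hence
$\Theta^N\to\Theta$.
\end{proof}

\section{Convergence of the laws on the path space}

\begin{lemma}\label{lem:sym}
The law $\PP^{(N)}_{\min}$ is unique and symmetric.
\end{lemma}
\begin{proof}
Consider the convex set of laws $\PP$ on $\Omega^N$ that have the prescribed end laws
and satisfy $\KL(\PP|\QQ_0^{\otimes N})<\infty$. By Theorem \ref{thm:Follmer}, it
contains the laws of all Markovian pairs, and each of its elements defines an
admissible pair. By \eqref{eq:Girsanov} in dimension $nN$, the cost of that pair is
$\frac2N\KL(\PP|\QQ_{b^N})+\E_\PP\,\mathcal U(\iota^N)$. This functional is strictly
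convex where it is finite, and it is invariant under permutations of the particles.
\end{proof}

We now impose Assumptions \ref{hyp:unique}. Let $\mu$ be the flow of $\PP_{\min}$ and
$\beta^\infty(t,x)=A^\infty(t,x)+b(x,\mu_t)$. Both remaining theorems follow from the
next estimate.

\begin{prop}\label{prop:entropy}
If $\psi$ is continuous and $|\psi(t,x)|^2\lesssim1+|x|^p$, then
\[
\limsup_{N\to\infty}\frac1N\KL\big(\PP^{(N)}_{\min}\big|\QQ_\psi^{\otimes N}\big)
\le\frac14\|\beta^\infty-\psi\|_\mu^2=\KL(\PP_{\min}|\QQ_\psi).
\]
\end{prop}
\begin{proof}
The equality is \eqref{eq:Girsanov}. By Proposition \ref{prop:dual}, $\mu$ is the
only minimizer of $\mathcal E$ on $\Lambda$, and $\frac12\|A^\infty\|_\mu^2=J(\mu)$.
The first fact and Proposition \ref{prop:lower} give $\iota^N\to\mu$ in law. The
second and \eqref{eq:square} give
\begin{equation}\label{eq:grad}
\inf_\varphi\|A^\infty-\nabla\varphi\|_\mu=0 .
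\end{equation}
Since $\E e_N=\Theta^N-\E\,\mathcal U(\iota^N)$, Lemma \ref{lem:flows} yields
$\limsup_N\E e_N\le\Theta-\mathcal U(\mu)=\frac12\|A^\infty\|_\mu^2$. Taking
expectations in \eqref{eq:Nsquare} and then using \eqref{eq:square}, we find
\[
\limsup_N\frac1N\sum_i\E\int_0^T|A^{N,i}_t-\nabla\varphi(t,X^{N,i}_t)|^2\dt
\le\|A^\infty\|_\mu^2-2J_\varphi(\mu)=\|A^\infty-\nabla\varphi\|_\mu^2 .
\]
Lemma \ref{lem:flows}, applied to $f=|\nabla\varphi+b-\psi|^2$, also gives
\[
\lim_N\frac1N\sum_i\E\int_0^T
\big|(\nabla\varphi-\psi)(t,X^{N,i}_t)+b(X^{N,i}_t,\iota^N_t)\big|^2\dt
=\|\nabla\varphi-A^\infty+\beta^\infty-\psi\|_\mu^2 .
\]
The vectors squared on the left of these two displays add up to the drift of
$X^{N,i}$ minus $\psi(t,X_t^{N,i})$. By \eqref{eq:Girsanov} and the triangle
inequality,
\[
\limsup_N\Big(\frac4N\KL\big(\PP^{(N)}_{\min}\big|\QQ_\psi^{\otimes N}\big)\Big)^{1/2}
\le2\|A^\infty-\nabla\varphi\|_\mu+\|\beta^\infty-\psi\|_\mu .
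\]
We conclude by \eqref{eq:grad}.
\end{proof}

\subsection{Total variation and Wasserstein distances}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Let $\psi$ be bounded and continuous, and set $\delta=\|\beta^\infty-\psi\|_\mu$. By
Proposition \ref{prop:entropy}, Lemma \ref{lem:sym} and \eqref{eq:super},
\[
\limsup_N\KL\big(\PP^{(N|k)}_{\min}\big|\QQ_\psi^{\otimes k}\big)\le\frac{k\delta^2}4
=\KL\big(\PP_{\min}^{\otimes k}\big|\QQ_\psi^{\otimes k}\big).
\]
Applying Pinsker's inequality twice, we get
$\limsup_N\d_{TV}(\PP^{(N|k)}_{\min},\PP_{\min}^{\otimes k})\le\delta\sqrt{k/2}$.
Bounded continuous fields are dense in $L^2(\mu_t(\d x)\dt)$, so $\delta$ can be made
arbitrarily small.

By Lemma \ref{lem:apriori} and symmetry, the laws $\PP^{(N|k)}_{\min}$ have bounded
second moments. They therefore converge in $W_q$ for every $q<2$. The last claim
holds because evaluation at time $t$ is $1$-Lipschitz.
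\end{proof}

\subsection{Kullback-Leibler divergence}

\begin{proof}[Proof of Theorem \ref{thm:KL}]
After increasing $p$ so that $p\ge q$, we may take $\psi=\beta^\infty$ in Proposition
\ref{prop:entropy}. This gives $\QQ_\psi=\PP_{\min}$ and the first limit. The second
follows from \eqref{eq:super}.
\end{proof}

\section{On the end conditions and on uniqueness}\label{sec:remarks}

We close with two examples that explain our reading of the formulation in
\cite{DVR}. The proofs above do not depend on them. In both, $n=T=1$,
$\mu_0=\mathcal N(0,1)$, and $\bar\rho$ denotes the mean of $\rho$.

\begin{rmk}\label{rmk:ends}
The notation of \cite[Section 3.2]{DVR} displays the end law of each particle, whereas
\cite[Proposition 4.3]{DVR} and the proofs there prescribe product laws. The theorem
would be false if only the final law of each particle were prescribed.

Take $b=0$, $\mathcal V(x,\rho)=-|\bar\rho|$ and
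$\mu_T=\frac12\mathcal N(\frac12,3)+\frac12\mathcal N(-\frac12,3)$. In the mean-field
problem $u_t=\E X_t$ vanishes at $0$ and at $1$, so
$\int_0^1|u_t|\dt\le\int_0^1|t-\frac12|\,|\dot u_t|\dt$. Therefore
\[
\mathcal C\ge\int_0^1\big(\tfrac12\dot u_t^2-|t-\tfrac12|\,|\dot u_t|\big)\dt
\ge-\tfrac1{24}.
\]
Now give all $N$ particles the control $\varepsilon(1-t)$, where $\varepsilon$ is a
single independent fair sign. Each particle ends with law $\mu_T$, and the cost is at
most $\frac16-\frac13=-\frac16$. By Proposition \ref{prop:dual} in dimension $N$, a
Markovian control does at least as well. The cause is the lack of convexity in the
final law, which is pointed out in \cite{HT2} and removed there by allowing random
flows.
\end{rmk}

\begin{rmk}
We attach the cost to a pair, and state uniqueness for the law, because a control
need not determine the law of $X$, even for H\"older continuous $b$. Take
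$b(x,\rho)=1\wedge|\bar\rho|^{1/2}$ and $A=0$. Then $X_t=X_0+u_t+\sqrt2\,W_t$ solves
\eqref{eq:SDE} for each of the infinitely many solutions of
$\dot u=1\wedge|u|^{1/2}$, $u_0=0$.

In \cite{DVR} each control is regarded as carrying a single law, and this is what
defines $\mathcal C(A)$ and $\PP_{\min}$ there. With that convention, the uniqueness
of the optimal control in \cite[Assumptions 7.1]{DVR} implies Assumptions
\ref{hyp:unique}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BZ} G.~Ben Arous and O.~Zeitouni. Increasing propagation of chaos for mean
field models. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 35(1):85--102, 1999.

\bibitem{BKRS} V.~I. Bogachev, N.~V. Krylov, M.~R\"ockner, and S.~V. Shaposhnikov.
{\em Fokker-Planck-Kolmogorov equations}. American Mathematical Society, 2015.

\bibitem{BDVU} L.~Borasi, F.~C. De~Vecchi, and S.~Ugolini. A criterion for proving
entropy chaos on path space. arXiv:2604.14427.

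\bibitem{BDF} A.~Budhiraja, P.~Dupuis, and M.~Fischer. Large deviation properties of
weakly interacting processes via weak convergence methods. {\em Ann. Probab.},
40(1):74--102, 2012.

\bibitem{CL} P.~Cattiaux and C.~L\'eonard. Minimization of the Kullback information of
diffusion processes. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 30(1):83--132,
1994.

\bibitem{Csiszar} I.~Csisz\'ar. Sanov property, generalized $I$-projection and a
conditional limit theorem. {\em Ann. Probab.}, 12(3):768--793, 1984.

\bibitem{Daudin} S.~Daudin. Mean-field limit for stochastic control problems under
state constraint. arXiv:2306.00949.

\bibitem{DG} D.~A. Dawson and J.~G\"artner. Large deviations from the McKean-Vlasov
limit for weakly interacting diffusions. {\em Stochastics}, 20(4):247--308, 1987.

\bibitem{DVR} F.~C. De~Vecchi and C.~Rigoni. A description based on optimal transport
for a class of stochastic McKean-Vlasov control problems. arXiv:2405.12960.

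\bibitem{DPT} M.~F. Djete, D.~Possama\"{\i}, and X.~Tan. McKean-Vlasov optimal control:
limit theory and equivalence between different formulations. {\em Math. Oper. Res.},
47(4):2891--2930, 2022.

\bibitem{Follmer} H.~F\"ollmer. Time reversal on Wiener space. In {\em Stochastic
processes, mathematics and physics}, Lecture Notes in Math. 1158, pages 119--129.
Springer, 1986.

\bibitem{HT1} C.~Hern\'andez and L.~Tangpi. Propagation of chaos for mean field
Schr\"odinger problems. arXiv:2304.09340.

\bibitem{HT2} C.~Hern\'andez and L.~Tangpi. Optimal transportation under McKean-Vlasov
dynamics. arXiv:2610.17626.

\bibitem{KS} I.~Karatzas and S.~E. Shreve. {\em Brownian motion and stochastic
calculus}. Springer, second edition, 1991.

\bibitem{KL} C.~Kipnis and C.~Landim. {\em Scaling limits of interacting particle
systems}. Springer, 1999.

\bibitem{Knight} F.~B. Knight. Brownian local times and taboo processes. {\em Trans.
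Amer. Math. Soc.}, 143:173--185, 1969.

\bibitem{Lacker} D.~Lacker. Limit theory for controlled McKean-Vlasov dynamics.
{\em SIAM J. Control Optim.}, 55(3):1641--1672, 2017.

\bibitem{Lehec} J.~Lehec. Representation formula for the entropy and functional
inequalities. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 49(3):885--899, 2013.

\bibitem{Leonard} C.~L\'eonard. Girsanov theory under a finite entropy condition. In
{\em S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math. 2046, pages 429--465.
Springer, 2012.

\bibitem{Trevisan} D.~Trevisan. Well-posedness of multidimensional diffusion processes
with weakly differentiable coefficients. {\em Electron. J. Probab.}, 21:Paper No.~22,
2016.

\bibitem{Villani} C.~Villani. {\em Optimal transport. Old and new}. Springer, 2009.

\bibitem{WY} S.~Wang and W.~Yan. Turnpike-type chaoticity for mean-field Schr\"odinger
problems. arXiv:2612.50483.

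\end{thebibliography}
\end{document}
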